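\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\dbL}{\mathbb{L}}
\newcommand{\dbD}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\oQ}{\overline{\mathbf{Q}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
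\newcommand{\pa}{\partial}

\title{\bf The obstacle problem of mean field optimal stopping\\ without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the optimal stopping of a McKean-Vlasov diffusion whose coefficients depend on the law of the stopped process. Talbi, Touzi \& Zhang characterized the value function by an obstacle problem on the Wasserstein space, provided that this function is smooth. We remove this proviso and add no assumption in exchange. The value function is always a decreasing limit of classical supersolutions, which yields a necessary and sufficient optimality condition. Moreover, comparison holds for semicontinuous viscosity solutions in the sense of Crandall \& Lions. No growth restriction is imposed on the solutions, and the coefficients are merely $\cW_2$-Lipschitz and may be degenerate. The value function is thus the unique viscosity solution when the terminal reward is continuous. For an upper semicontinuous reward it is the largest one, and uniqueness may fail.
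\end{abstract}

\noindent{\bf MSC2020.} 60G40, 49N80, 49L25, 35Q89.

\vspace{3mm}
\noindent{\bf Keywords.} Mean field optimal stopping, viscosity solutions, comparison principle, duality.

\section{Introduction}

This paper deals with the optimal stopping of a diffusion which interacts with its own stopped law. Given a Brownian motion $W$ and a stopping time $\tau\le T$, set $I_t:=\one_{\{t<\tau\}}$ and consider
\[
dX_t=I_t\big[b(t,X_t,m_t)dt+\sigma(t,X_t,m_t)dW_t\big],\qquad m_t:=\mbox{law of }(X_t,I_t).
\]
One looks for a possibly randomized $\tau$ which maximizes $\int_0^TF(t,m_t)dt+g(m_T)$. This is the problem of a planner who decides when to freeze each member of a large population. It also covers criteria which are nonlinear in the law of $X_\tau$, such as mean-variance.

The problem was introduced by Talbi, Touzi \& Zhang \cite{TTZ1}, who derived its dynamic programming equation, an obstacle problem on the Wasserstein space. Their main results \cite[Theorems 4.4 and 4.5]{TTZ1} identify the value function $V$ with the unique classical solution and describe the optimal policies, under the hypothesis that $V$ is smooth. This hypothesis fails in very simple examples. In \cite{TTZ2} the same authors introduced a notion of viscosity solution in the spirit of Wu \& Zhang \cite{WZ}, in which test functions touch the solution only on the set of laws reachable by the dynamics. Their uniqueness theorem, as recalled in \cite[Section 2.3]{TTZ3}, requires that $b,\sigma$ be Lipschitz for $\cW_1$, that the rewards be $\cW_1$-continuous with linear growth, and that $\sigma$ and its measure derivative have bounded Lipschitz derivatives up to order two.

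The usual notion of Crandall \& Lions \cite{CIL} involves fewer test functions, which makes uniqueness harder. Cardaliaguet, Jackson \& Souganidis \cite{CJS} recently proved uniqueness of Lipschitz solutions, with smooth test functions, for a related model on the torus. There the volatility is constant and nondegenerate, the drift is controlled, and the stopped particles are removed; neither their result nor ours contains the other. For equations without obstacle we refer to Burzoni, Ignazio, Reppen \& Soner \cite{BIRS}, Cosso, Gozzi, Kharroubi, Pham \& Rosestolato \cite{CGKPR}, Soner \& Yan \cite{SY}, Bayraktar, Ekren, He \& Zhang \cite{BEHZ}, and Bertucci \& Lions \cite{BL}. These works impose regularity or structure on the volatility, or treat first order equations. Zhou, Touzi \& Zhang \cite{ZTZ} allow for a degenerate Lipschitz volatility, by working on the space of processes with singular test functions.

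We work under the standing assumption of \cite{TTZ1} alone: $b,\sigma$ are $\cW_2$-Lipschitz, $F$ is continuous, and $g$ is upper semicontinuous and locally bounded. We obtain the following results.

\smallskip
\noindent$\bullet$ $V$ is the decreasing limit of a sequence of classical supersolutions (Theorem \ref{thm-envelope}). This gives a characterization of the optimal policies which needs no smoothness (Corollary \ref{cor-optimal}).

\noindent$\bullet$ Every upper semicontinuous Crandall-Lions subsolution lies below $V$, and every lower semicontinuous supersolution lies above $V$, with no growth condition (Theorem \ref{thm-comparison}). The same holds for $\cW_2$-semicontinuous semisolutions in the sense of \cite{TTZ2}, with none of the additional hypotheses listed above.

\noindent$\bullet$ $V$ is the largest viscosity solution, and the only one when $g$ is continuous (Theorem \ref{thm-wellposed}). The continuity of $g$ cannot be dropped from the last statement.

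\smallskip
As in \cite{WZ,CGKPR,TTZ2}, we compare each semisolution with $V$ and do not double the variables. The difficulty is to produce smooth approximations of $V$ from rough coefficients. Our main observation is that neither the coefficients nor $V$ need to be smoothed. We keep track of finitely many generalized moments $Z\in\R^n$, treat the measure itself as a \emph{control}, and penalize the gap between $Z$ and the moments of this control. The resulting deterministic problem has dynamics which do not depend on $Z$. Its value function can therefore be mollified, and this produces a supersolution on any prescribed compact set. As $n\to\infty$, almost optimal controls accumulate at solutions of a Fokker-Planck equation with killing, and these are flows of stopped diffusions. Finally, Lyapunov functions built from the tails of the measure make the construction global.

The representation of a value function by smooth supersolutions goes back, in finite dimension, to Fleming \& Vermes \cite{FV} and Vinter \cite{Vinter}. The mollification of semisolutions of convex equations is classical, see Krylov \cite{Krylov}, and test functions built from moments appear in \cite{BIRS}. We also rely on the superposition principle of Figalli \cite{Figalli} and Trevisan \cite{Trevisan}.

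The rest of the paper goes as follows. Section \ref{sec-form} sets up the problem and recalls what we need from \cite{TTZ1}. Section \ref{sec-tools} presents the Fokker-Planck equation and the Lyapunov functions. The main results are stated and proved in Section \ref{sec-obstacle}, and Section \ref{sec-examples} gives two examples. The proofs of the results of Section \ref{sec-tools} are in Appendices \ref{appA} and \ref{appB}.

\vspace{2mm}
\noindent{\bf Notations.} Let $\bS:=\R^d\times\{0,1\}$, with generic element $(x,i)$, and let $\cP_2(\bS)$ be the set of probability measures on $\bS$ with finite second moment, under the distance $\cW_2$. We write $\la m,\psi\ra:=\int\psi\,dm$, and call $m(\cdot,0)+m(\cdot,1)$ the $x$-marginal of $m$. We set $\bQ:=[0,T)\times\cP_2(\bS)$ and $\oQ:=[0,T]\times\cP_2(\bS)$. Upper and lower semicontinuity (USC, LSC), and the corresponding envelopes $u^*$, $u_*$, always refer to $\cW_2$. For matrices, $A:B:={\rm tr}(AB^\top)$.

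\section{Formulation of the problem}\label{sec-form}

Let $T<\infty$. The functions $b,\sigma,f$ are defined on $[0,T]\times\R^d\times\cP_2(\bS)$, with values in $\R^d$, in the nonnegative symmetric matrices, and in $\R$, respectively. We make the standing assumption of \cite{TTZ1}, and no other.

\begin{assum}\label{assum}
{\rm (i)} $b,\sigma$ are continuous in $t$, and Lipschitz in $(x,m)$ uniformly in $t$.

\noindent{\rm (ii)} $f$ is Borel with quadratic growth in $x$, and $F(t,m):=\int f(t,x,m)m(dx,1)$ is continuous on $\oQ$.

\noindent{\rm (iii)} $g:\cP_2(\bS)\to\R$ is USC, locally bounded, and depends only on the $x$-marginal.
\end{assum}

For $(t,m)\in\oQ$, let $\cP(t,m)$ be the set of laws $\dbP$ of the processes $Y=(X,I)$ of the following form. On some filtered probability space there are a Brownian motion $W$, a $[t,T]$-valued stopping time $\tau$, and an initial condition $Y_{t-}=(X_t,I_{t-})$ of law $m$, known at time $t$, such that
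\begin{equation}\label{sde}
I_s=I_{t-}\one_{\{s<\tau\}},\qquad X_s=X_t+\int_t^sI_r\big[b(r,X_r,m_r)dr+\sigma(r,X_r,m_r)dW_r\big],\qquad s\in[t,T],
\end{equation}
where $m_s$ is the law of $Y_s$. We call $(m_s)$ the flow of $\dbP$. It is c\`adl\`ag, and we set $m_{t-}:=m$. The value function is
\[
V(t,m):=\sup_{\dbP\in\cP(t,m)}J(t,\dbP),\qquad J(t,\dbP):=\int_t^TF(s,m_s)ds+g(m_T).
\]
When $\tau=T$, equation \eqref{sde} is a Lipschitz McKean-Vlasov equation and has a unique solution in law. The law of $(X_s,I_{t-})$, $s\in[t,T]$, is then called the \emph{unstopped flow} from $(t,m)$, and is denoted $\bar m_s$.

We write $m'\preceq m$ if $m'$ and $m$ have the same $x$-marginal and $m'(\cdot,1)\le m(\cdot,1)$. Along any flow, $m_s\preceq m_{s-}$.

As in \cite{TTZ1}, $C^{1,2}_2$ is the set of functions $\f:\oQ\to\R$ such that $\pa_t\f$, the linear functional derivative $\delta_m\f(t,m,x,i)$, and $\pa_x\delta_m\f$, $\pa^2_{xx}\delta_m\f$ exist and are continuous, the last one being bounded in $x$, locally uniformly in $(t,m)$. Let $\cD$ be the set of functions $\psi:\bS\to\R$ which are $C^2$ in $x$ with bounded second derivatives. For $\psi\in\cD$, set
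\[
\Delta\psi(x):=\psi(x,1)-\psi(x,0),\qquad B_\psi(t,m):=\int\Big[b(t,x,m)\cdot\pa_x\psi(x,1)+\tfrac12\sigma^2(t,x,m):\pa^2_{xx}\psi(x,1)\Big]m(dx,1).
\]
The function $B_\psi$ is continuous on $\oQ$. For $\f\in C^{1,2}_2$, define
\[
\dbL\f(t,m):=\pa_t\f(t,m)+B_{\delta_m\f(t,m,\cdot)}(t,m),\qquad D_I\f(t,m,x):=\delta_m\f(t,m,x,1)-\delta_m\f(t,m,x,0).
\]
By the definition of $\delta_m\f$, for $m'\preceq m$ we have
\begin{equation}\label{increment}
\f(t,m)-\f(t,m')=\int_0^1\!\!\int D_I\f\big(t,am+(1-a)m',x\big)(m-m')(dx,1)\,da.
\end{equation}

A function is \emph{cylindrical} if it has the form $\f(t,m)=h(t,\la m,\psi_1\ra,\dots,\la m,\psi_n\ra)$, with $h$ smooth and $\psi_k\in\cD$. In this case
\[
\dbL\f=\pa_th+\sum_k\pa_kh\,B_{\psi_k},\qquad D_I\f=\sum_k\pa_kh\,\Delta\psi_k .
\]
We denote by $\cC$ the set of functions which are cylindrical in a neighborhood of each point of $\oQ$. The normalization $\la m,\delta_m\f(t,m,\cdot)\ra=0$ makes $\delta_m\f$ independent of the local representation, so that $\cC\subset C^{1,2}_2$. The class $\cC$ is stable under composition with smooth functions, and both $\dbL$ and $D_I$ obey the first order chain rule.

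We shall use the following facts, see \cite[Proposition 2.2, Theorem 2.3 and Corollary 3.6]{TTZ1}.

\begin{prop}\label{prop-known}
Let $(t,m)\in\bQ$.

\noindent{\rm (i)} The supremum defining $V(t,m)$ is attained.

\noindent{\rm (ii)} For $s\in[t,T]$, we have $V(t,m)=\sup_{\dbP\in\cP(t,m)}\big\{\int_t^sF(r,m_r)dr+V(s,m_s)\big\}$.

\noindent{\rm (iii)} For $\f\in C^{1,2}_2$, $\dbP\in\cP(t,m)$ and $s\in(t,T]$,
\begin{equation}\label{ito}
\f(s,m_{s-})=\f(t,m)+\int_t^s\dbL\f(r,m_r)dr-R_s(\f,\dbP),
\end{equation}
where, with $m_\tau:=m_r|_{r=\tau}$ and $m_{\tau-}:=m_{r-}|_{r=\tau}$,
\[
R_s(\f,\dbP):=\sum_{r\in[t,s)}\big[\f(r,m_{r-})-\f(r,m_r)\big]+\E^\dbP\Big[I_{t-}D_I\f(\tau,m_\tau,X_\tau)\one_{\{\tau<s,\ m_\tau=m_{\tau-}\}}\Big].
\]
\end{prop}

Taking $s=t$ in (ii) shows that $V(t,\cdot)$ is nondecreasing for $\preceq$. An optimal $\dbP$ attains the supremum in (ii), because its continuation after time $s$ is admissible for $(s,m_s)$. Note also that $R_s(\f,\dbP)\ge0$ when $D_I\f\ge0$, by \eqref{increment}.

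\section{Fokker-Planck equation and Lyapunov functions}\label{sec-tools}

Our first tool identifies the flows of stopped diffusions by an equation. It is close to the theorem of Rost \cite{Rost} on stopping distributions, and to the representation results of the linear programming approach, see Dumitrescu, Leutscher \& Tankov \cite[Theorem C.6]{DLT}. A proof for our setting is given in Appendix \ref{appA}.

\begin{prop}\label{prop-FP}
Let $(t,m)\in\oQ$, let $\kappa$ be a finite nonnegative measure on $[t,T]\times\R^d$, and let $\nu$ be a Borel map from $[t,T]$ to a compact subset of $\cP_2(\bS)$. Assume that, for all $s\in[t,T]$ and $\psi\in C_c^\infty(\bS)$,
\begin{equation}\label{FP}
\la\nu_s,\psi\ra=\la m,\psi\ra+\int_t^sB_\psi(r,\nu_r)dr-\int_{[t,s]\times\R^d}\Delta\psi(x)\,\kappa(dr,dx).
\end{equation}
Then there is $\dbP\in\cP(t,m)$ whose flow satisfies $m_s=\nu_s$ for $s<T$, and such that $m_T$ and $\nu_T$ have the same $x$-marginal. If $\kappa=0$, then $\nu$ is the unstopped flow from $(t,m)$.
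\end{prop}

Our second tool compensates for the lack of local compactness of $\oQ$. We call $\Psi\in\cC$ a \emph{Lyapunov function} if
\[
\Psi\ge0,\qquad\dbL\Psi\le0,\qquad D_I\Psi=0 .
\]
The next two lemmas are proved in Appendix \ref{appB}.

\begin{lem}\label{lem-major}
Each $p\in\oQ$ belongs to a compact set $K(p)\subset\oQ$ with the following property. If $w:\oQ\to[-\infty,\infty)$ is USC and $w<0$ on $K(p)$, then there is a Lyapunov function $\Psi$ such that $\Psi(p)=0$ and $w\le\Psi$ on $\oQ$.
\end{lem}

\begin{lem}\label{lem-var}
Let $w:\oQ\to[-\infty,\infty)$ be USC and positive at some point. Then there is a Lyapunov function $\Psi$ such that $w-\Psi$ attains a positive maximum on $\oQ$.
\end{lem}

Lemma \ref{lem-var} is a smooth variational principle in the spirit of Borwein \& Preiss \cite{BP}; see \cite{CGKPR,BL} for other such principles on the Wasserstein space. Here $w$ need not be bounded above, and the derivatives of the perturbation are not small, but they have the right sign.

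\section{Well-posedness of the obstacle problem}\label{sec-obstacle}

\subsection{The equation and its solutions}

The dynamic programming equation derived in \cite{TTZ1} is
\begin{equation}\label{obstacle0}
\min_{m'\in C_u(t,m)}\big[-(\dbL u+F)(t,m')\big]=0,\qquad D_Iu\ge0,\qquad u(T,\cdot)=g,
\end{equation}
where $C_u(t,m):=\{m'\preceq m:u(t,m')=u(t,m)\}$. For nonsmooth functions we use the local form
\begin{equation}\label{obstacle}
\min\big\{-(\dbL u+F),\ \dbD_Iu\big\}=0\ \mbox{ on }\bQ,\qquad u(T,\cdot)=g.
\end{equation}
Here, following \cite{TTZ2}, $\dbD_Iu(t,m)$ is the infimum of $D_Iu(t,m,\cdot)$ over the support of $m(\cdot,1)$, with $\inf\emptyset=\infty$. For $\f\in C^{1,2}_2$, the function $\dbD_I\f$ is USC but in general discontinuous. As is usual for discontinuous operators, its LSC envelope enters the definition of subsolutions.

\begin{defn}\label{defn}
{\rm (i)} $\f\in C^{1,2}_2$ is a classical supersolution if $\dbL\f+F\le0$, $D_I\f\ge0$ and $\f(T,\cdot)\ge g$ everywhere.

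\noindent{\rm (ii)} A USC function $u:\oQ\to\R$ is a viscosity subsolution if $u(T,\cdot)\le g$ and
\[
\min\big\{-(\dbL\f+F),\ (\dbD_I\f)_*\big\}(t,m)\le0
\]
whenever $\f\in C^{1,2}_2$ and $u-\f$ has a local maximum at $(t,m)\in\bQ$.

\noindent{\rm (iii)} An LSC function $v:\oQ\to\R$ is a viscosity supersolution if $v(T,\cdot)\ge g$ and
\[
\min\big\{-(\dbL\f+F),\ \dbD_I\f\big\}(t,m)\ge0
\]
whenever $\f\in C^{1,2}_2$ and $v-\f$ has a local minimum at $(t,m)\in\bQ$.

\noindent{\rm (iv)} A locally bounded function $u$ is a viscosity solution if $u^*$ is a viscosity subsolution, and $u_*$ is a viscosity supersolution for the terminal reward $g_*$.
\end{defn}

After multiplication by a cutoff in time, a test function at $(t,m)$ need only be defined on $[0,s)\times\cP_2(\bS)$ for some $s>t$.

The measures $m$ for which $m(\cdot,1)$ has full support are dense, and $D_I\f$ is continuous. Hence, if $(\dbD_I\f)_*(t,m)>0$, then
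\begin{equation}\label{strict}
D_I\f\ge c\ \mbox{ on }O\times\R^d,\quad\mbox{for some $c>0$ and some neighborhood $O$ of $(t,m)$.}
\end{equation}
We may take for $O$ the product of an interval and a $\cW_2$-ball, which is convex.

In \cite{TTZ2}, monotonicity for $\preceq$ is part of the definition of supersolutions. Here it is a consequence of the viscosity inequality.

\begin{lem}\label{lem-mono}
For an LSC function $v:\oQ\to\R$, the following are equivalent:

\noindent{\rm (a)} $v(t,\cdot)$ is nondecreasing for $\preceq$, for all $t<T$;

\noindent{\rm (b)} $\dbD_I\f(t,m)\ge0$ whenever $\f\in C^{1,2}_2$ and $v-\f$ has a local minimum at $(t,m)\in\bQ$.
\end{lem}

\begin{proof}
Given $0\le\lambda\in C_c^\infty(\R^d)$ and $\theta\ge0$, define $S_\theta m\preceq m$ by $S_\theta m(dx,1):=e^{-\theta\lambda(x)}m(dx,1)$. The map $(\theta,m)\mapsto S_\theta m$ is continuous and $S_{\theta+\theta'}=S_\theta S_{\theta'}$. By \eqref{increment},
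\begin{equation}\label{dtheta}
\frac{d}{d\theta}\Big|_{\theta=0+}\f(t,S_\theta m)=-\int\lambda(x)D_I\f(t,m,x)\,m(dx,1).
\end{equation}

Assume (a), and let $v-\f$ have a local minimum at $(t,m)$. Then $\f(t,S_\theta m)-\f(t,m)\le v(t,S_\theta m)-v(t,m)\le0$ for small $\theta$. Since $\lambda$ is arbitrary, \eqref{dtheta} gives (b).

Assume (b), and suppose that $v(t_0,m')>v(t_0,m_0)$ for some $t_0<T$ and $m'\preceq m_0$. The functions $e^{-\lambda}$ are dense, in $L^1(m_0(\cdot,1))$, among the $[0,1]$-valued functions. As $v$ is LSC, we may therefore assume that $m'=S_1m_0$. Set $p:=(t_0,m')$. On the compact set $K(p)$, the function $v$ is an increasing limit of continuous functions, and cylindrical functions are uniformly dense by the Stone-Weierstrass theorem. So there is a cylindrical $\chi_0$ with $\chi_0<v$ on $K(p)$ and $\chi_0(p)>v(t_0,m_0)$. Applying Lemma \ref{lem-major} to $\chi_0-v$, we obtain $\chi\in\cC$ with $\chi\le v$ on $\oQ$ and $\chi(p)>v(t_0,m_0)$. For small $\eta>0$, the USC function
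\[
w(t,m):=\max_{\theta\in[0,1]}\big[\chi(t,S_\theta m)-\eta\theta\big]-v(t,m)-\frac{\eta}{T-t},\qquad w(T,\cdot):=-\infty,
\]
is positive at $(t_0,m_0)$. By Lemma \ref{lem-var}, there is a Lyapunov function $\Psi$ such that $w-\Psi$ has a positive maximum at some $(t,m)\in\bQ$. Let $\theta$ attain the maximum in $w(t,m)$. Then $\theta>0$, because $\chi\le v$.

The function $\chi_\theta(s,\tilde m):=\chi(s,S_\theta\tilde m)$ is in $\cC$, since $\la S_\theta\tilde m,\psi\ra=\la\tilde m,\psi+i(e^{-\theta\lambda}-1)\Delta\psi\ra$. Moreover, $v-\chi_\theta+\eta/(T-s)+\Psi$ is minimal at $(t,m)$. Thus (b) gives $\dbD_I\chi_\theta(t,m)\ge0$. By \eqref{dtheta} applied to $\chi_\theta$, the smooth function $\theta'\mapsto\chi(t,S_{\theta'}m)-\eta\theta'$ has derivative at most $-\eta$ at $\theta>0$. This contradicts the choice of $\theta$.
\end{proof}

\begin{rem}\label{rem-consistent}
(i) A classical supersolution $v$ is a viscosity supersolution. Indeed, it is nondecreasing by \eqref{increment}, so Lemma \ref{lem-mono} applies. At a local minimum of $v-\f$ we also have $\dbL\f\le\dbL v$, by \eqref{ito} along the unstopped flow.

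\noindent(ii) A solution $u\in C^{1,2}_2$ of \eqref{obstacle0} is a viscosity solution. It is a classical supersolution, since $m\in C_u(t,m)$. Let $u-\f$ have a local maximum at $(t,m)$, with $(\dbD_I\f)_*(t,m)>0$. On the segment from $m$ to any other $m'\preceq m$, the function $u(t,\cdot)$ is nonincreasing, and it is less than $u(t,m)$ near $m$ by \eqref{increment} and \eqref{strict}. So $C_u(t,m)=\{m\}$, and $(\dbL\f+F)(t,m)\ge(\dbL u+F)(t,m)=0$. Thus Theorem \ref{thm-comparison} below contains the verification theorem of \cite{TTZ1}.
\end{rem}

\subsection{The main results}

The following proposition is the key step. Its second part concerns the equation without obstacle. It uses only the continuity of $F$, and will be applied to $-F$ on a smaller horizon.

\begin{prop}\label{prop-key}
Let $p=(t_0,m_0)\in\oQ$ and $\e>0$.

\noindent{\rm (i)} There is a classical supersolution $\f\in\cC$ such that $\f(p)\le V(p)+\e$.

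\noindent{\rm (ii)} Let $G:\cP_2(\bS)\to\R$ be USC, and let $\bar m$ be the unstopped flow from $p$. There is $\f\in\cC$ such that $\dbL\f+F\le0$, $\f(T,\cdot)\ge G$, and $\f(p)\le\int_{t_0}^TF(s,\bar m_s)ds+G(\bar m_T)+\e$.
\end{prop}

\begin{proof}
We treat both parts together. In case (i), set $G:=g$ and $v_0:=V(p)$. In case (ii), set $v_0:=\int_{t_0}^TF(s,\bar m_s)ds+G(\bar m_T)$; in this case all the measures $\kappa$ below are required to vanish, and the assertions on $\Delta\Phi\cdot\pa_zw$ and $D_I$ are omitted.

Let $\cK$ be the projection of $K(p)$ on $\cP_2(\bS)$, a compact set. Let $\psi_1(x,i):=i$. Choose $(\psi_k)_{k\ge2}$ in $C_c^\infty(\bS)$ so that every element of $C_c^\infty(\bS)$ is a $C^2$-limit of such functions with supports in a common compact set. For $n\ge1$, denote $\Phi:=(\psi_1,\dots,\psi_n)$ and $B:=(B_{\psi_1},\dots,B_{\psi_n})$.

Given $(t,z)\in[0,T]\times\R^n$, a control is a pair $(\nu,\kappa)$, where $\nu:[t,T]\to\cK$ is \emph{any} Borel map and $\kappa$ is a finite nonnegative measure on $[t,T]\times\R^d$. We set
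\begin{gather*}
Z_s:=z+\int_t^sB(r,\nu_r)dr-\int_{[t,s]\times\R^d}\Delta\Phi(x)\,\kappa(dr,dx),\qquad e(s):=\big|Z_s-\la\nu_s,\Phi\ra\big|,\\
w_n(t,z):=\sup_{(\nu,\kappa)}\Big\{\int_t^T\big[F(s,\nu_s)-n\,e(s)\big]ds+G(\nu_T)-n\,e(T)\Big\}.
\end{gather*}
As $F$ and $B$ are bounded on $[0,T]\times\cK$ and $G$ is bounded above on $\cK$, the function $w_n$ is finite, and bounded above uniformly in $n$.

\textit{Step 1:} We show that $\ell:=\limsup_nw_n(t_0,\la m_0,\Phi\ra)\le v_0$. We may assume that $\ell>-\infty$. Along a subsequence, choose controls $(\nu^n,\kappa^n)$ whose rewards tend to $\ell$. The corresponding errors satisfy
\[
\int_{t_0}^Te_n(s)ds+e_n(T)\le C/n .
\]
Since $B_{\psi_1}=0$ and $\Delta\psi_1=1$, the first coordinate of the bound on $e_n(T)$ shows that $\kappa^n$ has mass at most $1+C/n$. After a further extraction, we may assume that $\kappa^n\to\kappa$ vaguely on $[t_0,T]\times\R^d$, that $e_n\to0$ almost everywhere, and that for each $k$ the equi-Lipschitz functions $s\mapsto\int_{t_0}^sB_{\psi_k}(r,\nu^n_r)dr$ converge uniformly.

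Let $\mathcal N$ be the null set of the times $s<T$ such that $e_n(s)\not\to0$ or $\kappa(\{s\}\times\R^d)>0$. Fix $s\in[t_0,T]\setminus\mathcal N$ and $k\ge2$. Since $\Delta\psi_k$ has compact support, the $k$-th coordinate of $Z^n_s$ converges, and hence so does $\la\nu^n_s,\psi_k\ra$. The set $\cK$ is compact and the $\psi_k$ separate its points. Therefore $\nu^n_s$ converges under $\cW_2$ to some $\nu_s\in\cK$.

By dominated convergence, \eqref{FP} holds from $(t_0,m_0)$ for all $s\notin\mathcal N$ and all $\psi_k$, $k\ge2$. By approximation it holds for all $\psi\in C_c^\infty(\bS)$. Its right side is right-continuous in $s$. So, for $s\in\mathcal N$, we may define $\nu_s\in\cK$ as the limit of $\nu_r$ when $r\downarrow s$, $r\notin\mathcal N$, and \eqref{FP} then holds for all $s$. Dropping the penalties and using that $G$ is USC, we get
\[
\ell\le\int_{t_0}^TF(s,\nu_s)ds+G(\nu_T).
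\]
By Proposition \ref{prop-FP}, the right side equals $J(t_0,\dbP)$ for some $\dbP\in\cP(p)$ in case (i), and equals $v_0$ in case (ii). This proves the claim.

\textit{Step 2:} Fix $n$ such that $w:=w_n$ satisfies $w(t_0,\la m_0,\Phi\ra)\le v_0+\e$. We derive differential inequalities for $w$. Since $Z_s-z$ does not depend on $z$, the function $w(t,\cdot)$ is $n(1+T)$-Lipschitz. For $m\in\cK$, $x\in\R^d$, $a\ge0$ and $0\le h\le T-t$, we have
\begin{align}
w(t,z)&\ge w\big(t,z-a\Delta\Phi(x)\big),\label{w1}\\
w(t,z)&\ge\int_t^{t+h}\big[F(s,m)-n|z_s-\la m,\Phi\ra|\big]ds+w(t+h,z_{t+h}),\qquad z_s:=z+\int_t^sB(r,m)dr.\label{w2}
\end{align}
The first inequality is obtained by adding $a\delta_{(t,x)}$ to $\kappa$. The second one is obtained by taking $\nu=m$ and $\kappa=0$ on $[t,t+h)$.

By \eqref{w2}, $w(t,z)\ge w(t+h,z)-C(1+|z|)h$. Conversely, given a control on $[t,T]$, restrict $\nu$ to $[t+h,T]$ and move to time $t+h$ the part of $\kappa$ carried by $[t,t+h)\times\R^d$. Starting from $(t+h,z)$, this changes $Z$ on $[t+h,T]$ by at most $Ch$. Hence $w(t,z)\le w(t+h,z)+Ch$.

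Thus $w$ is locally Lipschitz on $[0,T]\times\R^n$, and so differentiable almost everywhere. At each interior point of differentiability, \eqref{w1} and \eqref{w2} give, for all $m\in\cK$ and $x\in\R^d$,
\begin{equation}\label{ae}
\pa_tw+B(t,m)\cdot\pa_zw+F(t,m)\le n\big|z-\la m,\Phi\ra\big|,\qquad\Delta\Phi(x)\cdot\pa_zw\ge0.
\end{equation}
Note also that $w(T,\la m,\Phi\ra)\ge G(m)$ for $m\in\cK$.

\textit{Step 3:} Let $\rho$ be a smooth probability density with compact support in $(0,T)\times\R^n$. For $\delta\in(0,1)$, define the cylindrical function
\[
\f^\delta(t,m):=\int w\big((1-\delta)t+\delta s,\ \la m,\Phi\ra+\delta y\big)\rho(s,y)\,ds\,dy .
\]
The second inequality in \eqref{ae} gives $D_I\f^\delta\ge0$ on the whole space. For $(t,m)\in[0,T]\times\cK$, apply the first one at the point $(t',z'):=((1-\delta)t+\delta s,\la m,\Phi\ra+\delta y)$, with the same measure $m$. We obtain
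\[
(\dbL\f^\delta+F)(t,m)\le\int\Big[n\delta|y|+\delta|\pa_tw|+|B(t,m)-B(t',m)|\,|\pa_zw|+|F(t,m)-F(t',m)|\Big]\rho\,ds\,dy .
\]
As $\delta\to0$, the right side tends to $0$ and $\f^\delta(t,m)\to w(t,\la m,\Phi\ra)$, both uniformly on $[0,T]\times\cK$. Consequently, for small $\delta$, the function $\f_0:=\f^\delta+\e(1+T-t)$ satisfies $D_I\f_0\ge0$, $\f_0(p)\le v_0+(3+T)\e$, and
\[
E(t,m):=\max\big\{(\dbL\f_0+F)(t,m),\ G(m)-\f_0(T,m)\big\}<0\quad\mbox{on }[0,T]\times\cK\supset K(p).
\]

\textit{Step 4:} The function $E$ is USC. Lemma \ref{lem-major} provides a Lyapunov function $\Psi\ge E$ with $\Psi(p)=0$. Set $\f:=\f_0+(1+T-t)\Psi$. Then, on the whole space,
\[
\dbL\f+F\le E-\Psi\le0,\qquad D_I\f=D_I\f_0\ge0,\qquad\f(T,\cdot)\ge\f_0(T,\cdot)+E(T,\cdot)\ge G .
\]
Since $\f(p)=\f_0(p)$ and $\e$ is arbitrary, the proof is complete.
\end{proof}

\begin{thm}\label{thm-envelope}
Every classical supersolution lies above $V$, and there is a sequence of classical supersolutions $\f_n\in\cC$ which decreases to $V$ at every point of $\oQ$.
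\end{thm}

\begin{proof}
For $\f\in C^{1,2}_2$, $(t,m)\in\bQ$ and $\dbP\in\cP(t,m)$, formula \eqref{ito} gives
\begin{equation}\label{gap}
\f(t,m)-J(t,\dbP)=-\int_t^T(\dbL\f+F)(s,m_s)ds+R_T(\f,\dbP)+\big[\f(T,m_{T-})-g(m_{T-})\big].
\end{equation}
If $\f$ is a classical supersolution, the three terms on the right are nonnegative, and so $\f\ge V$.

By Proposition \ref{prop-key} (i), $V$ is then the infimum of the classical supersolutions in $\cC$. For each rational $c$, the set $\{V<c\}$ is the union of the corresponding open sets $\{\f<c\}$. As $\oQ$ is separable, countably many of them suffice. Hence $V=\inf_j\chi_j$ for some sequence of classical supersolutions $\chi_j\in\cC$. With $\beta_n:=n2^n$, set
\[
\f_n:=2^{1-n}-\frac1{\beta_n}\log\Big(\frac1n\sum_{j\le n}e^{-\beta_n\chi_j}\Big).
\]
Then $2\cdot2^{-n}\le\f_n-\min_{j\le n}\chi_j\le3\cdot2^{-n}$, so that $\f_n\downarrow V$ and $\f_n(T,\cdot)\ge g$. By the chain rule, $(\dbL\f_n,D_I\f_n)$ is at each point a convex combination of the $(\dbL\chi_j,D_I\chi_j)$. Thus $\f_n$ is a classical supersolution.
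\end{proof}

\begin{thm}[Comparison]\label{thm-comparison}
If $u$ is a viscosity subsolution and $v$ is a viscosity supersolution of \eqref{obstacle}, then $u\le V\le v$ on $\oQ$.
\end{thm}

\begin{proof}
\textit{Step 1:} To prove that $u\le V$, it is enough by Theorem \ref{thm-envelope} to compare $u$ with a classical supersolution $\f\in\cC$. Suppose that $u>\f$ at some point. For small $\eta>0$, the same is true with $\f$ replaced by
\[
\f_\eta(t,m):=\f(t,m)+\eta(T-t)+\eta\,m(\R^d,1).
\]
(A perturbation by the surviving mass is also used in \cite{CJS}.) By Lemma \ref{lem-var}, there is a Lyapunov function $\Psi$ such that $u-\f_\eta-\Psi$ attains a positive maximum at some $(t,m)$. We have $t<T$, because $u(T,\cdot)\le g\le\f(T,\cdot)$. But $\tilde\f:=\f_\eta+\Psi$ satisfies $-(\dbL\tilde\f+F)\ge\eta$ and $D_I\tilde\f\ge\eta$ everywhere. This contradicts the subsolution property.

\textit{Step 2:} Let $t<s\le T$ and let $\bar m$ be the unstopped flow from $(t,m)$. We claim that
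\begin{equation}\label{along}
v(t,m)\ge\int_t^sF(r,\bar m_r)dr+v(s,\bar m_s).
\end{equation}
Apply Proposition \ref{prop-key} (ii) on the horizon $s$, with running reward $-F$ and with $G:=-v(s,\cdot)$. We get a locally cylindrical $\f$ on $[0,s]\times\cP_2(\bS)$ such that
\[
\dbL\f\le F,\qquad(v+\f)(s,\cdot)\ge0,\qquad\f(t,m)\le\e-\int_t^sF(r,\bar m_r)dr-v(s,\bar m_s).
\]
It suffices to show that $(v+\f)(t,m)\ge0$. If not, the USC function $(r,\tilde m)\mapsto-(v+\f)(r,\tilde m)-\eta(s-r)$ is positive at $(t,m)$ for small $\eta>0$. Lemma \ref{lem-var}, on the horizon $s$, provides a Lyapunov function $\Psi$ such that, with $\tilde\f:=-\f-\eta(s-r)-\Psi$, the difference $v-\tilde\f$ attains a negative minimum on $[0,s]\times\cP_2(\bS)$. This can only occur at a time $r<s$. Since $\dbL\tilde\f+F\ge\eta$, this contradicts the supersolution property.

\textit{Step 3:} Fix $(t,m)\in\bQ$ and $\dbP\in\cP(t,m)$, realized by $(X,I,W,\tau)$ as in \eqref{sde}. Let $t_j:=t+j(T-t)/n$, and let $\tau_n$ be the smallest $t_j\ge\tau$. Let $(X^n,I^n)$ solve \eqref{sde} with $\tau_n$ in place of $\tau$, and with the same $W$ and the same initial condition. This solution exists by the usual Picard iteration. Its flow $m^n$ is an unstopped flow on each interval $[t_j,t_{j+1})$, and $m^n_{t_j}\preceq m^n_{t_j-}$. Using Lemma \ref{lem-mono} and \eqref{along} alternately, we obtain
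\begin{equation}\label{discrete}
v(t,m)\ge\int_t^TF(s,m^n_s)ds+v(T,m^n_{T-}).
\end{equation}
Since $\int_t^T|I^n_s-I_s|ds\le T/n$, the Lipschitz condition and Gronwall's lemma give
\[
\E\Big[\sup_s|X^n_s-X_s|^2\Big]\le C\,\E\int_t^T(1+|X_s|^2)|I^n_s-I_s|ds\longrightarrow0 .
\]
In particular the variables $\sup_s|X^n_s|^2$ are uniformly integrable, so that all the $m^n_s$ and $m^n_{s-}$ lie in one compact set. Moreover $m^n_s\to m_s$ whenever $\dbP(\tau=s)=0$. Along a subsequence, $m^n_{T-}$ converges to some $\hat m$ with the same $x$-marginal as $m_T$. As $v$ is LSC,
\[
\liminf_nv(T,m^n_{T-})\ge v(T,\hat m)\ge g(\hat m)=g(m_T).
\]
Hence \eqref{discrete} yields $v(t,m)\ge J(t,\dbP)$, and thus $v\ge V$.
\end{proof}

\begin{rem}\label{rem-other}
(i) The proofs of Lemma \ref{lem-mono} and Theorem \ref{thm-comparison} use only locally cylindrical test functions. As the extrema are local, the theorem remains true if Definition \ref{defn} is restricted to cylindrical test functions.

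\noindent(ii) Theorem \ref{thm-comparison} also holds for $\cW_2$-semicontinuous semisolutions in the sense of \cite{TTZ2}. Indeed, the extrema in Steps 1 and 2 are global in $m$, so our test functions are admissible there, and monotonicity of supersolutions is part of their definition. Their subsolution inequality is required only at points where $u(t,m')<u(t,m)$ for all $m'\preceq m$, $m'\ne m$. This is the case in Step 1, since $u-\tilde\f$ has a global maximum at $(t,m)$ and $D_I\tilde\f\ge\eta$. A weaker notion of semicontinuity, one-sided in time, is also used in \cite{TTZ2}; we do not consider it.
\end{rem}

\begin{thm}\label{thm-wellposed}
{\rm (i)} $V$ is USC and is the largest viscosity solution of \eqref{obstacle}. It is the only function which is both a viscosity subsolution and a pointwise infimum of viscosity supersolutions.

\noindent{\rm (ii)} If $g$ is continuous, then $V$ is continuous and is the unique viscosity solution of \eqref{obstacle}. The convergence in Theorem \ref{thm-envelope} is then uniform on compact sets.
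\end{thm}

\begin{proof}
By Theorem \ref{thm-envelope}, $V$ is USC. Stopping at once shows that $V(t,m)\ge g(m)$. So $V$ is locally bounded, $V(T,\cdot)=g$ and $V_*(T,\cdot)\ge g_*$. The viscosity inequalities follow from dynamic programming, much as in \cite{TTZ2}.

\textit{Step 1:} Let $V-\f$ have a local maximum at $(t,m)\in\bQ$, with $(\dbD_I\f)_*(t,m)>0$, so that \eqref{strict} holds. Let $\dbP$ be optimal for $(t,m)$. Then $V(t,m_t)=V(t,m)$. By monotonicity, $V(t,\cdot)$ is constant on the segment from $m$ to $m_t$. If $m_t\ne m$, then \eqref{increment} shows that $\f(t,\cdot)$ is strictly decreasing on this segment near $m$, which contradicts the maximality. Therefore $m_t=m$.

By right-continuity, for $s>t$ close to $t$, the flow stays in $O$ on $[t,s]$, and so $R_s(\f,\dbP)\ge0$. We also have $V(t,m)=\int_t^sF(r,m_r)dr+V(s,m_s)$ and $V(s,m_s)\le V(s,m_{s-})$. Together with \eqref{ito}, this gives
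\[
0\ge(V-\f)(s,m_{s-})-(V-\f)(t,m)\ge-\int_t^s(\dbL\f+F)(r,m_r)dr .
\]
Dividing by $s-t$ and letting $s\downarrow t$, we get $(\dbL\f+F)(t,m)\ge0$. Thus $V$ is a subsolution.

\textit{Step 2:} Fix $(t,m)\in\bQ$, and let $(t_n,m_n)\to(t,m)$ with $V(t_n,m_n)\to V_*(t,m)$.

Let $m'\preceq m$, and let $\pi$ be the density of $m'(\cdot,1)$ with respect to $m(\cdot,1)$. Take an optimal coupling $(\xi_n,\iota_n)$, $(\xi,\iota)$ of $m_n$ and $m$, and an independent uniform variable $U$. The law $m'_n$ of $(\xi_n,\iota_n\one_{\{U\le\pi(\xi)\}})$ satisfies $m'_n\preceq m_n$ and $\cW_2(m'_n,m')\le\cW_2(m_n,m)$. Hence $V_*(t,m)\ge\liminf_nV(t_n,m'_n)\ge V_*(t,m')$. By Lemma \ref{lem-mono}, $\dbD_I\f\ge0$ at any local minimum of $V_*-\f$ in $\bQ$.

Now let $V_*-\f$ have a local minimum at $(t,m)$, equal to $0$. Then $\eta_n:=(V-\f)(t_n,m_n)\to0$. Choose $h_n\downarrow0$ with $\eta_n/h_n\to0$. The unstopped flow $\bar m^n$ from $(t_n,m_n)$ tends to $m$, uniformly on $[t_n,t_n+h_n]$. Since $V\ge\f$ near $(t,m)$, Proposition \ref{prop-known} (ii) and (iii) give, for large $n$,
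\[
\eta_n\ge\int_{t_n}^{t_n+h_n}(\dbL\f+F)(r,\bar m^n_r)dr .
\]
Dividing by $h_n$, we obtain $(\dbL\f+F)(t,m)\le0$. Thus $V$ is a viscosity solution.

\textit{Step 3:} The rest of (i) follows from Theorems \ref{thm-envelope} and \ref{thm-comparison} and Remark \ref{rem-consistent} (i). If $g$ is continuous, any viscosity solution $u$ satisfies $u^*\le V\le u_*$ by Theorem \ref{thm-comparison}. So $u=V$ and $V$ is continuous. The uniform convergence is Dini's theorem.
\end{proof}

\subsection{Optimal stopping policies}

The sequence $(\f_n)$ of Theorem \ref{thm-envelope} does not depend on the initial condition. It takes over the role that a smooth value function plays in \cite{TTZ1}.

\begin{cor}\label{cor-optimal}
Let $(\f_n)$ be any sequence of classical supersolutions which converges pointwise to $V$, and let $(t,m)\in\bQ$. Then $\dbP\in\cP(t,m)$ is optimal if and only if the following three nonnegative quantities tend to $0$:
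\begin{gather*}
-\int_t^T(\dbL\f_n+F)(s,m_s)ds,\qquad\sum_{s\in[t,T)}\big[\f_n(s,m_{s-})-\f_n(s,m_s)\big],\\
\E^\dbP\Big[I_{t-}D_I\f_n(\tau,m_\tau,X_\tau)\one_{\{\tau<T,\ m_\tau=m_{\tau-}\}}\Big].
\end{gather*}
For every $\dbP\in\cP(t,m)$, their sum converges to $V(t,m)-J(t,\dbP)$.
\end{cor}

\begin{proof}
Apply \eqref{gap} to $\f_n$, and note that $\f_n(T,m_{T-})\to V(T,m_{T-})=g(m_{T-})$.
\end{proof}

If $V\in C^{1,2}_2$, one may take $\f_n=V$, and the three conditions become those of \cite[Theorem 4.4]{TTZ1}.

\section{Examples}\label{sec-examples}

\subsection{A volatility driven by the variance}

Let $d=1$ and let ${\rm var}(m)$ be the variance of the $x$-marginal of $m$. Take
\[
b=0,\qquad\sigma(t,x,m)=\sqrt{{\rm var}(m)},\qquad f=-1,\qquad g(m)={\rm var}(m).
\]
The volatility is $\cW_2$-Lipschitz and degenerate, so Assumption \ref{assum} holds. Along any flow, the mean of $X$ is constant and ${\rm var}(m_s)={\rm var}(m)+\int_t^sm_r(\R,1)\,{\rm var}(m_r)dr$. Hence
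\[
J(t,\dbP)={\rm var}(m)e^a-a,\qquad a:=\int_t^Tm_s(\R,1)ds .
\]
The number $a$ ranges over $[0,A]$, where $A:=(T-t)m(\R,1)$. By convexity in $a$,
\[
V(t,m)=\max\big\{{\rm var}(m),\ {\rm var}(m)e^A-A\big\}.
\]
Where $A>0$ and the two terms are equal, we have ${\rm var}(m)e^A=Ae^A/(e^A-1)>1$. So $V$ is not differentiable in $t$ there, and the results of \cite{TTZ1} do not apply. The uniqueness theorem of \cite{TTZ2} does not apply either, since $\sigma$ and $g$ are not $\cW_1$-continuous. By Theorem \ref{thm-wellposed}, $V$ is the unique viscosity solution of \eqref{obstacle}.

\subsection{A discontinuous terminal reward}

Let $b=\sigma=f=0$. Let $g(m):=1$ if the $x$-marginal of $m$ is $\delta_0$, and $g(m):=0$ otherwise. Then $g$ is USC and $g_*=0$. For $a\in[0,T]$, set $u_a(t,m):=\one_{\{t\ge a\}}g(m)$. This function is USC, equal to $g$ at time $T$, and nondecreasing in $t$. At a local maximum of $u_a-\f$ in $\bQ$ we therefore have $\dbL\f=\pa_t\f\ge0$, so $u_a$ is a subsolution. Moreover $(u_a)_*=0$ is a supersolution for the terminal reward $g_*$. Thus all the $u_a$ are viscosity solutions, the largest one being $u_0=V$. This shows that Theorem \ref{thm-wellposed} (ii) is false without the continuity of $g$.

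\appendix

\section{Proof of Proposition \ref{prop-FP}}\label{appA}

Denote $\mu:=m(\cdot,1)$ and $\mu_s:=\nu_s(\cdot,1)$. The frozen coefficients $b(s,x,\nu_s)$ and $\sigma(s,x,\nu_s)$ are Borel in $s$, and Lipschitz in $x$ with linear growth, uniformly in $s$. The corresponding SDE is thus well posed. Let $L_s$ be its generator and $\Pi_{r,s}(x,\cdot)$ its transition kernel. Taking $\psi=i\chi$ and $\psi=(1-i)\chi$ in \eqref{FP}, with $\chi\in C_c^\infty(\R^d)$, we get
\begin{equation}\label{A1}
\la\mu_s,\chi\ra=\la\mu,\chi\ra+\int_t^s\la\mu_r,L_r\chi\ra dr-\int_{[t,s]\times\R^d}\chi\,d\kappa,\qquad\nu_s(\cdot,0)=m(\cdot,0)+\kappa([t,s]\times\cdot).
\end{equation}
In particular $\int|x|^2d\kappa<\infty$, and $\mu_s(\R^d)+\kappa([t,s]\times\R^d)=\mu(\R^d)$. The cases $t=T$ and $\mu=0$ are then obvious, and we exclude them.

{\it Step 1.} We prove the Duhamel formula
\begin{equation}\label{duhamel}
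\mu_s+\int_{[t,s]\times\R^d}\Pi_{r,s}(x,\cdot)\,\kappa(dr,dx)=\mu\Pi_{t,s},\qquad s\in[t,T].
\end{equation}
Let $\rho_s$ denote the left side. It is a nonnegative measure of constant mass $\mu(\R^d)$, with bounded second moment. Since $\Pi_{r,s}\chi=\chi+\int_r^s\Pi_{r,u}L_u\chi\,du$, Fubini's theorem and \eqref{A1} give
\[
\la\rho_s,\chi\ra=\la\mu,\chi\ra+\int_t^s\la\rho_u,L_u\chi\ra du .
\]
As the mass is constant, $s\mapsto\rho_s$ is weakly continuous. We now use the superposition principle \cite[Theorem 2.5]{Trevisan}: a weakly continuous curve of probability measures which solves a linear Fokker-Planck equation, with drift and diffusion matrix integrable against $\rho_s(dx)ds$, is the flow of marginals of a solution to the associated martingale problem. We apply it to $\rho/\mu(\R^d)$. The martingale problem being well posed, we conclude that $\rho_s=\mu\Pi_{t,s}$.

{\it Step 2.} Let $t_j:=t+j(T-t)/n$, and set
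\[
\kappa_0:=\kappa(\{t\}\times\cdot),\qquad\kappa_j:=\int_{(t_{j-1},t_j]\times\R^d}\Pi_{r,t_j}(x,\cdot)\,\kappa(dr,dx),\quad1\le j\le n .
\]
By \eqref{duhamel}, $\mu_{t_0}+\kappa_0=\mu$ and $\mu_{t_j}+\kappa_j=\mu_{t_{j-1}}\Pi_{t_{j-1},t_j}$. Let $\pi_j$ be the density of $\mu_{t_j}$ with respect to $\mu_{t_j}+\kappa_j$.

Let $\bar X$ solve the frozen SDE on $[t,T]$, where $(\bar X_t,\iota)$ has law $m$. Let $U_0,\dots,U_n$ be independent uniform variables, independent of $(\iota,\bar X)$. Define $\tau_n$ as the first $t_j$ such that $U_j>\pi_j(\bar X_{t_j})$, and as $T$ if there is none. By induction and the Markov property, the law of $\bar X_{t_j}$ restricted to the event $\{\iota=1,\ U_l\le\pi_l(\bar X_{t_l})\mbox{ for all }l\le j\}$ is $\mu_{t_j}$. Hence the law of $(\tau_n,\bar X_{\tau_n})$ restricted to $\{\iota=1\}$ is
\[
\sum_{j=0}^n\delta_{t_j}\otimes\kappa_j+\delta_T\otimes\mu_T .
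\]
Since $\Pi_{r,s}(x,\cdot)\to\delta_x$ as $s\downarrow r$, this measure converges weakly to $\kappa+\delta_T\otimes\mu_T$.

{\it Step 3.} The laws of $(\iota,\bar X,\tau_n)$ on $\{0,1\}\times C([t,T],\R^d)\times[t,T]$ are tight, because the law of $(\iota,\bar X)$ is fixed. Let $(\iota,\bar X,\tau)$ have the law of a limit point. By Step 2, the law of $(\tau,\bar X_\tau)$ restricted to $\{\iota=1\}$ is $\kappa+\delta_T\otimes\mu_T$.

For $\chi\in C_c^\infty(\R^d)$, the variable $M_s:=\chi(\bar X_s)-\int_t^sL_r\chi(\bar X_r)dr$ is a bounded continuous function of the path. So, for $s\le s'$ and $H$ bounded and continuous, the identity
\[
\E\big[(M_{s'}-M_s)H(\iota,\bar X_{\cdot\wedge s},\tau_n\wedge s)\big]=0
\]
passes to the limit. Thus $M$ is a martingale for the filtration generated by $(\iota,\bar X_{\cdot\wedge s},\tau\wedge s)$. Being bounded and continuous, it is also a martingale for the right-continuous version of this filtration, in which $\tau$ is a stopping time. On an extension of the space, $\bar X$ therefore solves the frozen SDE with a Brownian motion of a filtration in which $\tau$ is a stopping time.

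Set $X_s:=\bar X_t+\iota(\bar X_{s\wedge\tau}-\bar X_t)$ and $I_s:=\iota\one_{\{s<\tau\}}$, and fix $s<T$. The law of $X_s$ restricted to $\{I_s=0\}$ is $m(\cdot,0)+\kappa([t,s]\times\cdot)=\nu_s(\cdot,0)$. By the strong Markov property and \eqref{duhamel},
\[
\E\big[I_s\chi(X_s)\big]=\la\mu\Pi_{t,s},\chi\ra-\E\big[\iota\one_{\{\tau\le s\}}\Pi_{\tau,s}\chi(\bar X_\tau)\big]=\la\mu_s,\chi\ra .
\]
Hence $(X_s,I_s)$ has law $\nu_s$. Consequently $(X,I)$ solves \eqref{sde}, and its law belongs to $\cP(t,m)$. The law of $X_T$ is $m(\cdot,0)+\kappa([t,T]\times\cdot)+\mu_T$, which is the $x$-marginal of $\nu_T$.

Finally, if $\kappa=0$, then $\tau=T$ on $\{\iota=1\}$. So $\nu_s=\bar m_s$ for $s<T$, and also for $s=T$ by continuity in \eqref{FP}. \qed

\section{Proof of Lemmas \ref{lem-major} and \ref{lem-var}}\label{appB}

We start with a family of Lyapunov functions. Set $q(x):=1+|x|^2$ and $q_k:=q^2/(q+k)$ for $k\ge1$, viewed as functions on $\bS$ which do not depend on $i$. Direct computation gives
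\[
0<q_k\le q,\qquad q\one_{\{q\ge k\}}\le2q_k,\qquad|\pa_xq_k|\le Cq_k/\sqrt q,\qquad|\pa^2_{xx}q_k|\le Cq_k/q,
\]
with $C$ independent of $k$, and $q_k\downarrow0$ as $k\to\infty$. By Assumption \ref{assum}, $(|b|^2+|\sigma|^2)(t,x,m)\le C(q(x)+\la m,q\ra)$, which is at most $2Cq(x)\la m,q\ra$. So there is a constant $C_0$ such that
\[
B_q(t,m)\le C_0\la m,q\ra,\qquad B_{q_k}(t,m)\le C_0\la m,q\ra\la m,q_k\ra\quad\mbox{for all }k .
\]
Define
\[
N(t,m):=e^{C_0(T-t)}\la m,q\ra,\qquad\Lambda_k(t,m):=\la m,q_k\ra\,e^{C_0(T-t)N(t,m)} .
\]
Then $\dbL N\le0$ and
\[
\dbL\Lambda_k=e^{C_0(T-t)N}\Big[B_{q_k}-C_0N\la m,q_k\ra+C_0(T-t)\la m,q_k\ra\dbL N\Big]\le0 .
\]
Each $\Lambda_k$ is therefore a Lyapunov function, and $\Lambda_k\downarrow0$ pointwise. Since $\la m,q\one_{\{q\ge k\}}\ra\le2\Lambda_k(t,m)$, the uniform integrability criterion for compactness in $\cP_2(\bS)$ shows that
\begin{equation}\label{compact}
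\inf_k\limsup_n\Lambda_k(p_n)=0\quad\Longrightarrow\quad(p_n)\mbox{ has a convergent subsequence in }\oQ .
\end{equation}

\medskip
\noindent{\bf Proof of Lemma \ref{lem-major}.} For $p\in\oQ$ and $n\ge1$, set
\[
K(p):=\{\Lambda_k\le\Lambda_k(p)\mbox{ for all }k\},\qquad U_n(p):=\{\Lambda_k<\Lambda_k(p)+1/n\mbox{ for all }k\le n\}.
\]
By \eqref{compact}, $K(p)$ is compact. Every open set $O\supset K(p)$ contains some $U_n(p)$. Otherwise a sequence $p_n\in U_n(p)\setminus O$ would have, by \eqref{compact}, a limit point in $K(p)\setminus O$.

Let $w$ be USC with $w<0$ on $K(p_0)$. For each $p$, the function $w$ is bounded above on a neighborhood of $K(p)$, hence on $U_{n(p)}(p)$ for some $n(p)$. We choose $n(p_0)$ so that $w<0$ on $U_{n(p_0)}(p_0)$. The open sets $U_{2n(p)}(p)$ cover $\oQ$. Extract a countable subcover, indexed by points $p_0,p_1,\dots$ starting with $p_0$, and write $n_j:=n(p_j)$ and $U^j:=U_{n_j}(p_j)$.

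Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. The function
\[
\vartheta_j:=\sum_{k\le n_j}\zeta\big(n_j[\Lambda_k-\Lambda_k(p_j)]\big)
\]
is a Lyapunov function by the chain rule. It vanishes on $U_{2n_j}(p_j)$, and is at least $1$ outside $U^j$. With $c_j:=\sup_{U^j}w^+$, set
\[
\Psi:=\sum_{j\ge1}c_j\,\vartheta_0\vartheta_1\cdots\vartheta_{j-1}.
\]
On $U_{2n_j}(p_j)$ all the terms of index larger than $j$ vanish, so the sum is locally finite. Products of Lyapunov functions are Lyapunov functions. Hence $\Psi$ is a Lyapunov function, and $\Psi(p_0)=0$. Given $p\in\oQ$, let $j$ be the first index such that $p\in U^j$. If $j=0$, then $w(p)<0\le\Psi(p)$. If $j\ge1$, then $\vartheta_l(p)\ge1$ for all $l<j$, and $\Psi(p)\ge c_j\ge w(p)$. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem-var}.} Let $w(p)>\e>0$. Apply Lemma \ref{lem-major} to $w-c$, where $c>\max_{K(p)}w$. After subtracting from $w$ the resulting Lyapunov function, which vanishes at $p$, we may assume that $w$ is bounded above.

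Set $w_0:=w$. For $j\ge1$, choose successively a point $p_j$ and an integer $k_j$ such that
\[
w_{j-1}(p_j)\ge\sup w_{j-1}-4^{-j},\qquad\Lambda_{k_j}(p)\le\e,\qquad\Lambda_{k_j}(p_l)\le2^{-j}\ \mbox{ for }1\le l\le j,
\]
and set $w_j:=w_{j-1}-2^{-j}\Lambda_{k_j}$. Define
\[
\Psi:=\sum_{j\ge1}2^{-j}\Lambda_{k_j}=\la m,\bar q\ra\,e^{C_0(T-t)N},\qquad\bar q:=\sum_{j\ge1}2^{-j}q_{k_j}.
\]
We have $\bar q\in\cD$ and $B_{\bar q}\le C_0\la m,q\ra\la m,\bar q\ra$. So $\Psi$ is a Lyapunov function, by the same computation as for $\Lambda_k$. Since $\Psi(p)\le\e$, the number $M:=\sup(w-\Psi)$ is positive. Evaluating $w-\Psi$ at $p_j$, we find
\[
M\ge w_{j-1}(p_j)-\sum_{l\ge j}4^{-l}\ge\sup w_{j-1}-3\cdot4^{-j}.
\]
Let $(r_n)$ be a maximizing sequence for $w-\Psi$. As $2^{-j}\Lambda_{k_j}(r_n)\le w_{j-1}(r_n)-(w-\Psi)(r_n)$, we obtain
\[
\limsup_n\Lambda_{k_j}(r_n)\le2^j\big(\sup w_{j-1}-M\big)\le3\cdot2^{-j}.
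\]
By \eqref{compact}, $(r_n)$ has a convergent subsequence. The USC function $w-\Psi$ attains its maximum at the limit. \qed

\end{document}
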